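# A short proof of the comparison theorem for homotopic $p$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Veronelli's comparison theorem for homotopic $p$-harmonic maps of finite energy from a $p$-parabolic manifold to a complete manifold of nonpositive curvature. A cutoff argument shows that each such map minimizes energy in its homotopy class. The comparison theorem is then the equality case in the convexity of the energy. The proof works for all $1<p<\infty$. It also shows that the maps in the geodesic homotopy are $p$-harmonic when the target is not compact.

## 1. Introduction

Throughout, $1<p<\infty$, and $M,N$ are connected Riemannian manifolds without boundary. The *energy* of a $C^1$ map $u:M\to N$ is
$$E(u)=\frac1p\int_M|du|^p,$$
where $|du|$ is the Hilbert–Schmidt norm. A *$p$-harmonic map* is a $C^1$ map $u$ such that
$$\int_M\big\langle |du|^{p-2}du,\nabla W\big\rangle=0 \tag{1}$$
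for every compactly supported $C^1$ vector field $W$ along $u$. Here $|du|^{p-2}du$ means $0$ where $du=0$.

The manifold $M$ is *$p$-parabolic* if every compact set $K\subset M$ has zero $p$-capacity:
$$\operatorname{cap}_p(K):=\inf\big\{\|d\varphi\|_p^p:\ \varphi\in C^1_c(M),\ \varphi\ge1\text{ on }K\big\}=0 .$$
Exhausting $M$ by compact sets and smoothly truncating the test functions, we obtain $\varphi_j\in C^1_c(M)$ with
$$0\le\varphi_j\le1,\qquad \varphi_j\to1\ \text{pointwise},\qquad \|d\varphi_j\|_p\to0. \tag{2}$$
The equivalent definition by a Liouville property is discussed in the appendix.

**Theorem.** *Let $1<p<\infty$, let $M$ be $p$-parabolic, and let $N$ be complete with $\operatorname{Sect}_N\le0$. Let $u:M\to N$ be a $p$-harmonic map of finite energy, and let $v:M\to N$ be a $C^1$ map of finite energy homotopic to $u$.*

**(A)** *We have $E(u)\le E(v)$.*

**(B)** *Suppose that $v$ is also $p$-harmonic. Then there is a parallel $C^1$ vector field $V$ along $u$ such that*
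$$u_t=\exp_u(tV),\qquad 0\le t\le1,$$
*is a homotopy from $u$ to $v$. Every $u_t$ is $p$-harmonic, and $|du_t|=|du|$ on $M$. In particular, $E(u_t)$ is independent of $t$, and the curves $t\mapsto u_t(x)$ are geodesics whose constant speed is independent of $x$.*

**(C)** *Suppose that $v$ is $p$-harmonic and $\operatorname{Sect}_N<0$. Then either $u=v$, or $u(M)$ and $v(M)$ are contained in one geodesic of $N$.*

### Previous results

For compact $M$, the uniqueness theory is due to Hartman [Ha] when $p=2$, and to Wei [We2] for smooth $p$-harmonic maps. Schoen and Yau [SY] proved (B) and (C) for $p=2$ and complete $M$ of finite volume. Pigola, Rigoli and Setti [PRS] replaced finite volume by parabolicity, and treated $p$-harmonic maps homotopic to a constant. Holopainen, Pigola and Veronelli [HPV] obtained comparison principles for $N=\mathbb R^n$.

The best previous result I know of is the main theorem of Veronelli [Ve]. It consists of (B) and (C) for $p\ge2$, except that the $u_t$ are shown to be $p$-harmonic only when $N$ is compact. Pigola and Veronelli [PV] later gave a version for compact domains with boundary.

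The only proof of Veronelli's theorem known to me is the original one. It rests on three ingredients:

* an inequality for the Hessian of the squared distance on $\widetilde N\times\widetilde N$, evaluated on two different vectors and derived from the two-parameter second variation of length;
* the Kelvin–Nevanlinna–Royden criterion of [GT];
* for the $p$-harmonicity of $u_t$, Wei's existence theorem for minimizers [We1], which uses homotopy types of Sobolev maps and the regularity theory of Hardt and Lin [HL].

### What is new

The proof below uses none of these three ingredients. Its only geometric inputs are the Cartan–Hadamard theorem and the Jacobi equation.

The simplification comes from reversing the order of the argument. In [Ve], minimality is obtained last, from the comparison and existence theorems. Here (A) is proved first, directly from the equation for the single map $u$, and (B) and (C) follow from it.

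The statement improves on [Ve] in two ways. It includes $1<p<2$. It also gives minimality, and the $p$-harmonicity of $u_t$, for noncompact $N$. The latter was left open in the closing remark of [Ve].

Two of the ideas used are borrowed. Convexity of energy along geodesic homotopies, together with its equality case, is the classical route to uniqueness on compact domains; see [DM, §2.1] for $p=2$. The weight $\psi_\varepsilon$ in Section 3 comes from the gradient of the function $\sqrt{A+r^2}$ used in [HPV] and [Ve].

## 2. Geodesic homotopies

Let $N$ be complete with $\operatorname{Sect}_N\le0$. Our sign convention is that $\langle R(X,Y)Y,X\rangle\le0$.

Let $H$ be a continuous homotopy between $C^1$ maps $u,v:M\to N$. By the Cartan–Hadamard theorem, each path $H(x,\cdot)$ is homotopic with fixed endpoints to a unique geodesic $[0,1]\to N$. Let $V(x)$ be its initial velocity, so that $v=\exp_uV$. We call $V$ the *displacement field* and put $r=|V|$.

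Over a small ball in $M$, lift $H$ to the universal cover $\widetilde N$. The ends $\tilde u,\tilde v$ of the lift are $C^1$, and $V$ is the projection of $\exp_{\tilde u}^{-1}\tilde v$. Since $(y,z)\mapsto\exp_y^{-1}z$ is smooth on $\widetilde N\times\widetilde N$, the field $V$ is $C^1$. Also $r=\operatorname{dist}(\tilde u,\tilde v)$, so the triangle inequality gives
$$|dr|\le|du|+|dv|\qquad\text{on }\{r>0\}. \tag{3}$$

**Lemma.** *Let $V$ be any $C^1$ vector field along a $C^1$ map $u:M\to N$, and put $u_t=\exp_u(tV)$. Fix $x\in M$ and let $a(t)=|du_t|(x)$.*

*(a) The function $a$ is convex, and $(a^p)'(0)=p\,\langle|du|^{p-2}du,\nabla V\rangle(x)$.*

*(b) If $a$ is constant on $[0,1]$, then for every $e\in T_xM$,*
$$\nabla_eV=0\qquad\text{and}\qquad\langle R(du(e),V)V,du(e)\rangle=0.$$

*Proof.* Let $e_1,\dots,e_m$ be any orthonormal basis of $T_xM$. Then $J_i(t)=du_t(e_i)$ is the Jacobi field along $\gamma(t)=u_t(x)$ with
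$$J_i(0)=du(e_i),\qquad J_i'(0)=\nabla_{e_i}V.$$
Regularity $C^1$ suffices here: these quantities depend only on the vector $dV(e_i)\in T(TN)$, which is the velocity of some smooth curve in $TN$.

Put $J=(J_1,\dots,J_m)$, so that $a=|J|$. Since $\xi\mapsto|\xi|^p$ is $C^1$, the chain rule gives $(a^p)'=p\langle|J|^{p-2}J,J'\rangle$. At $t=0$ this is the formula in (a). The Jacobi equation gives
$$\tfrac12(a^2)''=|J'|^2-\sum_i\langle R(J_i,\gamma')\gamma',J_i\rangle\ \ge\ |J'|^2. \tag{4}$$
Where $a>0$, the left side equals $aa''+(a')^2$, and $|a'|\le|J'|$. Hence $a''\ge0$ there. A continuous nonnegative function that is convex on every interval where it is positive is convex. This proves (a).

If $a$ is constant on $[0,1]$, then $|J'|^2$ and each curvature term in (4) vanish there. Taking $t=0$ gives (b). ∎

## 3. Proof of the theorem

Let $V$ be the displacement field of a homotopy from $u$ to $v$. Put $r=|V|$ and $u_t=\exp_u(tV)$.

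### Proof of (A)

By Lemma (a), the function $t\mapsto|du_t|^p$ is convex at each point of $M$, so it lies above its tangent line at $t=0$:
$$|dv|^p\ \ge\ |du|^p+p\,\big\langle|du|^{p-2}du,\nabla V\big\rangle .$$
Multiply by a nonnegative $\eta\in C^1_c(M)$ and integrate. Equation (1) with $W=\eta V$, followed by Hölder's inequality, gives
$$\int_M\eta\,\big(|du|^p-|dv|^p\big)\ \le\ p\int_M\big\langle|du|^{p-2}du,\ d\eta\otimes V\big\rangle\ \le\ p\,\|du\|_p^{p-1}\,\|r\,d\eta\|_p . \tag{5}$$

Since $r$ may be unbounded, we modify the cutoffs (2). For $\varepsilon>0$ take
$$\eta=\varphi_j\psi_\varepsilon,\qquad \psi_\varepsilon=(1+\varepsilon^2r^2)^{-1/2}.$$
The function $\psi_\varepsilon$ is $C^1$ because $r^2$ is. It satisfies $0<\psi_\varepsilon\le1$ and $r\psi_\varepsilon\le1/\varepsilon$. On $\{r>0\}$ we have
$$r\,d\psi_\varepsilon=-\psi_\varepsilon(1-\psi_\varepsilon^2)\,dr.$$
Hence, by (3),
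$$\|r\,d\eta\|_p\ \le\ \varepsilon^{-1}\|d\varphi_j\|_p+\big\|(1-\psi_\varepsilon^2)(|du|+|dv|)\big\|_p .$$

Let $j\to\infty$ and then $\varepsilon\to0$. The first term disappears by (2). The second tends to $0$ by dominated convergence, since $\psi_\varepsilon\to1$ pointwise. Again by dominated convergence, the left side of (5) tends to $pE(u)-pE(v)$. Therefore $E(u)\le E(v)$. ∎

### Proof of (B)

By (A), both $u$ and $v$ minimize $E$ among the $C^1$ maps in their homotopy class. In particular $E(u)=E(v)$. By Lemma (a), for $0\le t\le1$,
$$|du_t|^p\ \le\ \big((1-t)|du|+t|dv|\big)^p\ \le\ (1-t)|du|^p+t|dv|^p . \tag{6}$$
Integrating gives $E(u_t)\le E(u)$. As $u_t$ is a $C^1$ map homotopic to $u$, it is also a minimizer, and $E(u_t)=E(u)$.

It follows that $u_t$ is $p$-harmonic. Indeed, let $W$ be a compactly supported $C^1$ field along $u_t$. The function $s\mapsto E(\exp_{u_t}(sW))$ has a minimum at $s=0$. Differentiating under the integral over $\operatorname{supp}W$, with the formula in Lemma (a), gives (1) for $u_t$.

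The three terms in (6) are continuous and have the same finite integral, so they agree everywhere. At $t=\frac12$, strict convexity of $s\mapsto s^p$ gives $|du|=|dv|$. Hence $|du_t|=|du|$ for all $t\in[0,1]$. Lemma (b) now gives $\nabla V=0$. Since $M$ is connected, the speed $|V|$ is constant. ∎

### Proof of (C)

If $u\neq v$, the constant $|V|$ is positive. Since $\operatorname{Sect}_N<0$, Lemma (b) shows that every vector $du(e)$ is a multiple of $V$.

Fix $x_0\in M$, and let $\gamma(\tau)=\exp(\tau V(x_0))$ for $\tau\in\mathbb R$. Given $x\in M$, choose a smooth path $c:[0,1]\to M$ from $x_0$ to $x$. The pair $(y,w)=(u\circ c,\,V\circ c)$ solves
$$y'=\lambda(s)\,w,\qquad \frac{Dw}{ds}=0$$
for some continuous function $\lambda$. Put $\Lambda(s)=\int_0^s\lambda$. The pair $(\gamma\circ\Lambda,\ \gamma'\circ\Lambda)$ solves the same ordinary differential equation on $TN$ with the same initial value, so the two pairs coincide. Thus
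$$u(x)=\gamma(\Lambda(1)),\qquad v(x)=\exp V(x)=\gamma(\Lambda(1)+1).$$
Both images therefore lie in $\gamma(\mathbb R)$. ∎

## Appendix: the definition of parabolicity

In [Ve], $p$-parabolicity is introduced as the property that every weak solution of $\Delta_pf\ge0$ that is bounded above is constant. Its equivalence with the capacity definition is standard; see [PST, Theorem 2.2] for complete $M$ and continuous $f$. The proof in [Ve] also relies on this equivalence, since [GT] uses the capacity definition. For completeness, here is the usual variational proof of the implication we need. It applies to any $M$, with weak solutions understood in $W^{1,p}_{\rm loc}$.

Assume the Liouville property, and let $K\subset M$ be compact. By mollification, compactly supported Lipschitz functions may be used in the definition of $\operatorname{cap}_p(K)$. By truncation, there is a minimizing sequence $h_j$ of such functions with $0\le h_j\le1$.

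The admissible class is convex and $L^p$ is uniformly convex, so $dh_j$ converges in $L^p$. Its limit is $dh$, where $h$ is a subsequential weak-$*$ limit of the $h_j$ in $L^\infty$. For $0\le\zeta\in C_c^\infty(M)$ and $s>0$, the functions $h_j+s\zeta$ are admissible. Hence
$$\|dh+s\,d\zeta\|_p^p\ \ge\ \operatorname{cap}_p(K)=\|dh\|_p^p.$$
Differentiating at $s=0$ gives $\int_M|dh|^{p-2}\langle dh,d\zeta\rangle\ge0$, that is, $\Delta_p(-h)\ge0$ weakly. Since $h$ is bounded, it is constant. Thus $\operatorname{cap}_p(K)=0$.
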